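\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal E_\eta}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Lipschitz regularity up to Gaussian growth]{Lipschitz regularity for bounded minimizers of radial integral functionals up to Gaussian growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded local minimizers of non autonomous functionals with radial structure and Sobolev coefficients are locally Lipschitz, with no upper bound on the Hessian of the energy density. The gap condition is optimal, and involves only the ellipticity exponent and the growth of the $x$-derivative. The density itself may grow arbitrarily in the scalar case, and like $\exp(|\xi|^\theta)$, $\theta<2$, in the vectorial case. For $\theta=2$ the result fails, even for autonomous densities. For densities of polynomial growth we also determine exactly when the a priori boundedness can be dropped.
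\end{abstract}

\maketitle

\section{Introduction}

The regularity theory for integrals with different growth from above and from below goes back to P. Marcellini \cite{M89,M91}. Its central question is whether minimizers have a locally bounded gradient. The best understood non autonomous example is the double phase integral of V. V. Zhikov \cite{Z},
\[
\int_\Omega \big(|Du|^p+a(x)|Du|^q\big)\,dx,\qquad 0\le a\in C^{0,\alpha}.
\]
M. Colombo and G. Mingione \cite{CM1,CM2} proved gradient regularity for it when $q/p<1+\alpha/n$ and, for bounded minimizers, when $q\le p+\alpha$. A. Kh. Balci, L. Diening and M. Surnachev \cite{BDS} found Lavrentiev gaps for $q>p+\alpha\max\{1,\frac{p-1}{n-1}\}$. In the scalar case with $p>n$, P. H\"ast\"o and J. Ok \cite{HO} recently excluded the gap up to this threshold and obtained gradient regularity strictly below it.

Here we consider general functionals
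\begin{equation}\label{fun}
\int_\Omega F(x,Du)\,dx,\qquad u:\Omega\to\R^N,
\end{equation}
where $\Omega\subset\R^n$ is open and bounded, $n\ge2$ and $N\ge1$. Throughout, $F(x,\xi)=f(x,|\xi|)\ge0$ is a Carath\'eodory function of class $C^2$ in $\xi$, the maps $F_\xi(\cdot,\xi)$ are weakly differentiable, and
\[
1<p\le q,\qquad n<r<\infty,\qquad \nu>0,\qquad 0\le h\in L^r_\loc(\Omega).
\]
With $\br\xi=(1+|\xi|^2)^{1/2}$, the customary assumptions are that, for a.e.\ $x$ and all $\xi,\zeta\in\R^{N\times n}$,
\begin{gather}
L^{-1}\br\xi^p\le F(x,\xi)\le L\br\xi^q,\tag{F1}\\
F_{\xi\xi}(x,\xi)(\zeta,\zeta)\ge\nu\br\xi^{p-2}|\zeta|^2,\tag{F2}\\
|F_{\xi\xi}(x,\xi)|\le L\br\xi^{q-2},\tag{F3}\\
|F_{x\xi}(x,\xi)|\le h(x)\br\xi^{q-1}.\tag{F4}
\end{gather}
In this setting M. Eleuteri, P. Marcellini and E. Mascolo \cite{EMM} proved Lipschitz regularity for $\frac qp<1+\frac1n-\frac1r$; see \cite{EMMP,EP26} for the limit case and for Orlicz refinements. For bounded minimizers and $p\ge2$, M. Eleuteri and A. Passarelli di Napoli \cite{EP} proved it under
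\begin{equation}\label{old}
r>\max\{n,p+2\},\qquad q<p+1-\max\Big\{\frac nr,\frac{p+2}r\Big\}.
\end{equation}
For scalar problems with H\"older coefficients and no radial structure we refer to C. De Filippis and G. Mingione \cite{DM25}.

In (F1)--(F4) a single exponent $q$ controls three different quantities, and one may ask which of these controls is really needed. Radial integrands of very fast growth are known to have regular minimizers when their ellipticity ratio is suitably bounded \cite{M96,MP,DM21}. J. Ok \cite{Ok} dispenses with the upper bound on $f''$ for autonomous doubling integrands with $tf''\ge cf'$. We show that (F3) is superfluous, and we find how much of (F1) has to be kept.

\begin{definition}
A map $u\in W^{1,1}_\loc(\Omega;\R^N)$ is a local minimizer of \eqref{fun} if $F(x,Du)\in L^1_\loc(\Omega)$ and
\[
\int_{\operatorname{supp}\varphi}F(x,Du)\,dx\le\int_{\operatorname{supp}\varphi}F(x,Du+D\varphi)\,dx
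\]
for all $\varphi\in W^{1,1}(\Omega;\R^N)$ with compact support.
\end{definition}

This is the definition of \cite{EMMP}, and it is the form in which minimality is used in the proofs of \cite{EP}. Our main result is the following.

\begin{theorem}\label{main}
Let $u\in L^\infty_\loc(\Omega;\R^N)$ be a local minimizer of \eqref{fun}, where $F$ satisfies {\rm(F2)} and {\rm(F4)} with
\begin{equation}\label{gap}
q\le p+\Big(1-\frac nr\Big)\max\Big\{1,\frac{p-1}{n-1}\Big\}.
\end{equation}
Assume that at least one of the following holds:
\begin{itemize}
\item[(a)] $F(x,\xi)\le L\exp(L|\xi|^\theta)$ for some $L$ and some $0<\theta<2$;
\item[(b)] $N=1$;
\item[(c)] $F(x,(1+\varepsilon)Du)\in L^1_\loc(\Omega)$ for some $\varepsilon>0$.
\end{itemize}
Then $u\in W^{1,\infty}_\loc\cap W^{2,2}_\loc(\Omega;\R^N)$. If the inequality \eqref{gap} is strict and
\begin{equation}\label{poly}
F(x,\xi)\le L\br\xi^Q\qquad\text{for some }Q<\infty,
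\end{equation}
then for every ball $B_R\Subset\Omega$
\begin{equation}\label{est}
\|Du\|_{L^\infty(B_{R/2})}\le C\big(1+\|u\|_{L^\infty(B_R)}\big)^{\chi},
\end{equation}
where $\chi=\chi(n,p,q,r,Q)$, and $C$ depends also on $N,\nu,L,R$ and $\|h\|_{L^r(B_R)}$.
\end{theorem}

Since \eqref{old} implies the strict form of \eqref{gap}, this contains the main theorem of \cite{EP}. No doubling condition is assumed, nor the absence of the Lavrentiev phenomenon. For instance, to $\br\xi^p+a(x)\br\xi^q$, with $0\le a\in W^{1,r}$, one may add any nonnegative convex radial $C^2$ function of $\xi$ that satisfies (a).

One might expect the radial structure to make (a) unnecessary. It does not.

\begin{theorem}\label{gauss}
Let $n\ge3$, $N\ge2$, $p>1$, and let $\theta\ge2$ satisfy $\theta>\frac{2p}{n-2}$. There is an autonomous integrand $F(\xi)=f(|\xi|)$ of class $C^2$, satisfying {\rm(F2)} and $F(\xi)\le L\exp(L|\xi|^\theta)$, which has a bounded local minimizer that is not locally Lipschitz.
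\end{theorem}

Thus, for $N\ge2$ and $n>p+2$, the conclusion in case (a) holds if and only if $\theta<2$. Moreover, in every dimension $n\ge3$, the everywhere regularity theorem of K. Uhlenbeck \cite{U} does not extend to all uniformly convex radial integrands.

Under polynomial growth of any degree, the a priori boundedness can be weakened or removed.

\begin{theorem}\label{bdd}
Let $F$ satisfy {\rm(F2)}, {\rm(F4)} and \eqref{poly}, and let $u\in L^s_\loc(\Omega;\R^N)$, $1\le s<\infty$, be a local minimizer of \eqref{fun}. If
\begin{equation}\label{gap2}
(q-p)\min\Big\{\frac{n-1}s,\frac{n-1}p-1\Big\}\le p+1-\frac{n-1}r,
\end{equation}
then $u$ is locally bounded. If \eqref{gap} holds as well, then $u$ is locally Lipschitz.
\end{theorem}

For $s=1$ nothing is assumed a priori, and \eqref{gap2} reads $(n-1-p)q\le p(n-\frac{n-1}r)$. Condition \eqref{gap2} follows from \eqref{gap} if $s\ge\frac{n-1}{p+1}$ or if $n\le(p+1)^2$. In particular, the boundedness hypothesis of \cite{EP} is redundant for $n\le9$. Neither of the two conditions can be relaxed, even under all of (F1)--(F4).

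\begin{theorem}\label{sharp}
In each of the following cases there are a domain $\Omega$ and a function $0\le a\in W^{1,r}\cap L^\infty(\Omega)$ such that $F(x,\xi)=\br\xi^p+a(x)\br\xi^q$ has a scalar local minimizer $u$ with the stated property.
\begin{itemize}
\item[(i)] If \eqref{gap} fails, $u$ is bounded and not locally Lipschitz.
\item[(ii)] If \eqref{gap2} fails, $u$ belongs to $L^s(\Omega)$ and is not locally bounded.
\end{itemize}
\end{theorem}

Two questions are left open: the exact range of $\theta$ when $n\le p+2$, and the case of equality in \eqref{gap} when $r=\infty$.

We now describe the proof. In Section \ref{sapp} we approximate $F$ essentially from below, as in \cite{CGM,EP}, and we bound $\int F_\xi(x,Du):Du$ along the approximation. This is the only place where (a), (b) or (c) enters. We then prove a second order Caccioppoli inequality, which controls the derivatives of the size of the stress along $Du$ and the derivatives of $|Du|$ across $Du$. In Section \ref{shigh} each of these two controls is turned into a Poincar\'e inequality. For the first we test the system with the solution itself, as in \cite{LU}. For the second we use the determinant inequality of D. Serre \cite{S}. The first applies where the stress is large, the second where it is not, and together they replace (F3). A De Giorgi iteration in Section \ref{smain} completes the proof of Theorem \ref{main}. Theorem \ref{bdd} is proved in Section \ref{sbdd}, by the selection of good spheres used in \cite{BS,HS}. Section \ref{sex} contains the examples.

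\section{Preliminary}

We replace $F(x,\xi)$ by $F(x,\xi)-F(x,0)$, which changes neither the minimizers nor the hypotheses of Theorems \ref{main} and \ref{bdd}, and we set $g=f_t$. Then $f(x,0)=g(x,0)=0$, and (F2), (F4) give
\begin{equation}\label{g}
g_t\ge\nu\br t^{p-2},\quad |D_xg|\le h\br t^{q-1},\quad 1+f\ge ct^p,\quad |D_xf|\le h\br t^q .
\end{equation}
Since $r>n$, Morrey's inequality allows us to modify $f$ for $x$ in a null set so that $g$ is continuous on $\Omega\times[0,\infty)$. The function $g(x,t)-\nu\int_0^t\br\tau^{p-2}d\tau$ is then nondecreasing in $t$ for every $x$.

The hypotheses are preserved by the scaling $u(x_0+Rx)/R$. We may therefore assume that $B_5\Subset\Omega$, where $B_t=B_t(0)$, and work near the origin. Positive constants $c,C$ may depend on $n,N,p,q,r,\nu$ and $\|h\|_{L^r(B_5)}$; further dependences will be indicated. We put
\[
\alpha=1-\frac nr,\qquad \kappa=\max\Big\{1,\frac{p-1}{n-1}\Big\},\qquad\beta=1-\frac1\kappa,
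\]
so that \eqref{gap} reads $q-p\le\alpha\kappa$. Cut-off functions are Lipschitz and compactly supported, with values in $[0,1]$.

Let $T_k$ be the nearest point projection of $\R^N$ onto the closed ball of radius $k$ about $0$. Since $|D(T_kz)|\le|Dz|$ and $F$ is radial and strictly convex, we have the maximum principle: the minimizer in a Dirichlet class whose datum is bounded by $k$ is itself bounded by $k$.

The first of the next two lemmas follows by induction. The second is the compactly supported case of \cite[Theorem 2.3]{S}.

\begin{lemma}\label{iter}
Let $A,b>1$, $\epsilon>0$ and $y_i\ge0$. Assume that $y_{i+1}\le Ab^iy_i^{1+\epsilon}$ whenever $Ab^iy_i^\epsilon\le1$. If $Ay_0^\epsilon\le b^{-1/\epsilon}$, then $y_i\le b^{-i/\epsilon}y_0$ for all $i$.
\end{lemma}

\begin{lemma}\label{serre}
If $S\in W^{1,1}(\R^n;\R^{n\times n})$ has compact support and is symmetric and positive semidefinite a.e., then
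\[
\Big(\int(\det S)^{\frac1{n-1}}\Big)^{\frac{n-1}n}\le C(n)\int|\dv S| .
\]
\end{lemma}

\section{The approximation}\label{sapp}

In Sections \ref{sapp}--\ref{smain} the hypotheses of Theorem \ref{main} are in force.

\subsection{An approximation lemma}

\begin{lemma}\label{app}
There are smooth functions $g_j$ on $\overline B_4\times[0,\infty)$ and mollifications $h_j$ of $h$, at scales smaller than $1$, such that
\begin{equation}\label{gj}
\partial_tg_j\ge c\br t^{p-2},\qquad ct\br t^{p-2}\le g_j\le g+\tfrac1j,\qquad |D_xg_j|\le h_j\br t^{q-1}.
\end{equation}
Let $f_j(x,t)=\int_0^tg_j(x,\tau)\,d\tau$. The integrand $f_j(x,|\xi|)$ is smooth and satisfies {\rm(F2)--(F4)} with $q=p$, with bounded $h$ and with constants depending on $j$. Moreover there are continuous functions $f^i\ge0$, convex and nondecreasing in $t$, such that $f^i\uparrow f$ and $f_j\ge f^i-t/j$ for $j\ge i$.
\end{lemma}

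\begin{proof}
Let $g_0(t)=\frac\nu pt\br t^{p-2}$. Then $c\br t^{p-2}\le g_0'\le\nu\br t^{p-2}$, so $b=g-g_0$ is nondecreasing in $t$ and vanishes at $t=0$. The function $b^j(x,t)=b(x,\min\{t_+,j\})$ is uniformly continuous on $\overline B_5\times\R$. Mollify it in $x$ at scale $\epsilon_j$, and in $t$ with a kernel supported in $[\epsilon_j,2\epsilon_j]$, taking $\epsilon_j$ so small that the result $b_j$ satisfies $|b_j-b^j|\le1/j$. Then $b_j$ is nondecreasing in $t$, vanishes for $t\le\epsilon_j$, is independent of $t$ for large $t$, and satisfies $|D_xb_j|\le h_j\br t^{q-1}$. The functions $g_j=g_0+b_j$ and $f^i=\int_0^t(g_0+b^i)$ have all the stated properties.
\end{proof}

\subsection{The approximating problems}

Let $u_j$ minimize $\int_{B_4}f_j(x,|Dz|)$ in $u+W^{1,p}_0(B_4;\R^N)$. This is a smooth, nondegenerate, radial problem with standard growth. Hence $u_j\in W^{1,\infty}_\loc(B_4)$ (see for instance \cite{EMM} with $q=p$), and $u_j\in W^{2,2}_\loc(B_4)$ by difference quotients. By the maximum principle,
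\[
|u_j|\le K_0:=\|u\|_{L^\infty(B_4)}.
\]

\begin{lemma}\label{conv}
$u_j\rightharpoonup u$ in $W^{1,p}(B_4;\R^N)$.
\end{lemma}

\begin{proof}
We have $\int f_j(x,|Du_j|)\le\int f_j(x,|Du|)\le\int f(x,|Du|)+\frac1j\int|Du|$, so $(u_j)$ is bounded in $W^{1,p}$. Let $\bar u$ be the weak limit of a subsequence. By lower semicontinuity, for each $i$,
\[
\int_{B_4} f^i(x,|D\bar u|)\le\liminf_j\int_{B_4} f_j(x,|Du_j|)\le\int_{B_4} f(x,|Du|).
\]
Let $i\to\infty$. The minimality of $u$ and strict convexity give $\bar u=u$.
\end{proof}

Omitting the index $j$, we write
\[
v=|Du_j|,\qquad V=\br v,\qquad\lambda=g_j(x,v),\qquad\omega=\frac{Du_j}v,\qquad P=\omega^T\omega .
\]
Expressions containing $\omega$ or $1/v$ are understood to vanish on $\{v=0\}$. The $n\times n$ matrix $P$ is positive semidefinite with trace $1$, and $|Pz|\le|\omega z|\le|z|$ for $z\in\R^n$. By \eqref{gj}, $\lambda\ge cv^{p-1}$ where $v\ge1$. The Euler--Lagrange system is
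\begin{equation}\label{EL}
\int_{B_4}\lambda\,\omega:D\varphi=0\qquad\text{for all }\varphi\in W^{1,p}_0(B_4;\R^N).
\end{equation}

\subsection{A uniform bound for the stress}

For $p>n$ the exponent $\beta=\frac{p-n}{p-1}$ in the next lemma is the one obtained, for scalar problems, in \cite{HO}.

\begin{lemma}\label{stress}
There is $K\ge1$, independent of $j$, such that
\begin{gather}
K_0+\int_{B_3}\lambda(1+v)\le K,\label{K}\\
|u_j(x)-u_j(y)|\le CK|x-y|^\beta\qquad\text{for }y\in B_1,\ |x-y|\le1.\label{hol}
\end{gather}
Under \eqref{poly} one can take $K=C(L,Q)(1+K_0)^Q$.
\end{lemma}

\begin{proof}
In the proof of \eqref{K} under (a), (b) or (c), constants may depend on $F$ and $u$, but not on $j$. Since $\lambda\le\lambda v+g(x,1)+1$, it suffices to bound $\int_{B_3}\lambda v$. Fix a smooth function $\psi$ with $\psi=-1-K_0$ on $B_3$ and $\psi>K_0+K_0^2$ near $\partial B_4$.

\emph{Case} (a). By convexity, $\lambda\le f(x,v+1)+1\le C\exp(Cv^\theta)$. Choose $m>0$ with $\theta(m+1)<2m$. Let $\tau(z)=\exp(-z^{-m})$ for $z>0$ and $\tau(z)=0$ for $z\le0$. Put
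\[
z=\tfrac12|u_j|^2-\psi,\qquad b=\tfrac12D|u_j|^2 .
\]
Then $z\ge1$ on $B_3$, $z<0$ near $\partial B_4$, and $|b|\le K_0v$. Testing \eqref{EL} with $\tau(z)u_j$ gives
\[
\int\tau(z)\lambda v=\int\tau'(z)\frac\lambda v\big(b\cdot D\psi-|b|^2\big)\le C_1\int\tau'(z)\,\lambda\min\Big\{\frac1v,1\Big\},
\]
because $b\cdot D\psi-|b|^2\le\min\{\frac14|D\psi|^2,K_0v|D\psi|\}$. For $z>0$ we have $\tau'=mz^{-m-1}\tau$. Where $v^2\ge2C_1mz^{-m-1}$, the right-hand side contributes at most $\frac12\int\tau(z)\lambda v$, which we absorb. Elsewhere
\[
\tau'(z)\lambda\le Cz^{-m-1}\exp\big(-z^{-m}+Cz^{-\theta(m+1)/2}\big),
\]
which is bounded on $\{z>0\}$ by the choice of $m$. Hence $\int_{B_3}\lambda v\le C$.

\emph{Case} (b). Testing with $(u_j-\psi)_+$ gives $\int_{\{u_j>\psi\}}\lambda v\le\|D\psi\|_\infty\int_{\{u_j>\psi\}}\lambda$. The part where $v\ge2\|D\psi\|_\infty$ is absorbed. On the rest $\lambda$ is bounded, since $g_j\le g+1$ and $g$ is continuous.

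\emph{Case} (c). Testing with $u_j-u$ gives $\int_{B_4}\lambda v\le\int_{B_4}\lambda|Du|$. By convexity,
\[
\varepsilon\int_{B_4}\lambda v\le\int_{B_4}\lambda\big((1+\varepsilon)|Du|-v\big)\le\int_{B_4}f_j\big(x,(1+\varepsilon)|Du|\big)\le C .
\]

Now let $\eta$ be a cut-off function supported in $B_4$ and equal to $1$ on $B_3$, and assume \eqref{poly}, so that $\lambda\le CV^{Q-1}$. Testing with $\eta^Qu_j$ gives $\int\eta^Q\lambda v\le C_2K_0\int\eta^{Q-1}\lambda$. The part where $\eta v>2C_2K_0$ is absorbed, and elsewhere $\eta^{Q-1}\lambda\le C(1+K_0)^{Q-1}$. This gives the stated value of $K$.

For $p\le n$ we have $\beta=0$ and \eqref{hol} is trivial. Let $p>n$, $y\in B_1$, $\rho\le1$ and $k=\sup_{B_\rho(y)}|u_j-u_j(y)|$. Test \eqref{EL} with $\eta\,T_k(u_j-u_j(y))$, where now $\eta$ is supported in $B_3$ and equals $1$ on $B_2$. The quantity $\omega:D[T_k(u_j-u_j(y))]$ is nonnegative, and it equals $v$ on $B_\rho(y)$. Therefore $\int_{B_\rho(y)}\lambda v\le CKk$, and Morrey's inequality gives
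\[
k^p\le C\rho^{p-n}\int_{B_\rho(y)}v^p\le C\rho^{p-n}(Kk+\rho^n).
\]
Thus $k\le CK\rho^\beta$.
\end{proof}

From now on, $F$ enters the estimates only through \eqref{gj} and $K$.

\subsection{A Caccioppoli type inequality}

Since $\dv(\lambda\omega)=0$, we have $\omega D\lambda=-\lambda\dv\omega$ a.e.\ on $\{v>0\}$. Next, multiply the identity $D_s(v\omega_i^\ell)=D_i(v\omega^\ell_s)$ by $\omega_s^\ell$ and sum over $s,\ell$. As $|\omega|=1$, we get
\begin{equation}\label{curl}
v\sum_{s,\ell}\omega^\ell_sD_s\omega^\ell_i=\big((I-P)Dv\big)_i .
\end{equation}
Hence, a.e.\ on $\{v>0\}$,
\begin{equation}\label{two}
|\omega D\lambda|\le C\lambda|D\omega|,\qquad|(I-P)Dv|\le v|D\omega| .
\end{equation}
For a cut-off function $\eta$ supported in $B_1$ we set
\[
\E=\eta^2\big(\lambda v|D\omega|^2+V^{p-2}|Dv|^2\big)+|D\eta|^2\lambda v .
\]
Since $|D^2u_j|^2=|Dv|^2+v^2|D\omega|^2$, the function $\E$ is integrable, and $\E\ge c\eta^2V^{p-2}|D^2u_j|^2$.

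\begin{lemma}\label{cacc}
For every nonnegative, nondecreasing, locally Lipschitz function $\Phi$ on $[0,\infty)$,
\[
\int\Phi(v)\,\E\le C\int\Phi(v)|D\eta|^2\lambda v+C\int\eta^2\big(\Phi(v)+v\Phi'(v)\big)h_j^2V^{2q-p}.
\]
\end{lemma}

\begin{proof}
The field $\lambda\omega$ belongs to $W^{1,2}_\loc$. Differentiate \eqref{EL} in $x_s$, test with $\eta^2\Phi(v)D_su_j$ and sum over $s$. All integrands vanish a.e.\ on $\{v=0\}$. Using $\omega:D_s\omega=0$ we obtain
\[
\int\eta^2\Phi(v)\big(\lambda v|D\omega|^2+D\lambda\cdot Dv\big)+\int\eta^2\Phi'(v)X\cdot Dv+2\int\eta\Phi(v)X\cdot D\eta=0,
\]
where $X_i=\sum_{s,\ell}D_s(\lambda\omega_i^\ell)D_su_j^\ell$. By \eqref{curl},
\[
X=vPD\lambda+\lambda(I-P)Dv .
\]
We have $D\lambda=\partial_tg_j\,Dv+D_xg_j$, and both $\partial_tg_j$ and $\lambda/v$ are at least $cV^{p-2}$. Since $0\le P\le I$, each of $D\lambda\cdot Dv$ and $v^{-1}X\cdot Dv$ is bounded below by
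\[
cV^{p-2}|Dv|^2-h_jV^{q-1}|Dv|\ge\tfrac c2V^{p-2}|Dv|^2-Ch_j^2V^{2q-p}.
\]
Finally \eqref{two} gives $|X|\le C\lambda v|D\omega|$, whence $2\eta|X||D\eta|\le\frac12\eta^2\lambda v|D\omega|^2+C|D\eta|^2\lambda v$. These estimates prove the lemma.
\end{proof}

\section{The higher integrability}\label{shigh}

In the next two lemmas $B\subset B_1$ is a ball, $M\ge1$, $\Lambda\ge2$ and $\rho>0$. We assume that there is a Lipschitz map $w$ with
\begin{equation}\label{W}
|Dw|\le\Big(1-\frac1\Lambda\Big)M,\qquad|u_j-w|\le\rho M\qquad\text{in }B.
\end{equation}

\begin{lemma}
Let $\phi\in W^{1,2}\cap L^\infty$ have compact support in $B$ and vanish a.e.\ on $\{v\le M\}$, and let $0<\tau\le1$. Then
\begin{align}
\int\phi^2&\le C\Lambda^2\rho^2\int\big(|D\phi|^2+\phi^2|D\omega|^2\big),\label{P1}\\
\int\phi^2\lambda v&\le4\Lambda^2\rho^2\int\lambda v|\omega D\phi|^2,\label{P2}\\
\int\phi^2&\le C\Big(\frac{|\{\phi\ne0\}|}\tau\Big)^{\frac2n}\int\big(|(I-P)D\phi|^2+\phi^2|D\omega|^2+\tau^2|D\phi|^2\big).\label{P3}
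\end{align}
\end{lemma}

\begin{proof}
The fields $\phi^2\omega$ and $\phi^2P$ belong to $W^{1,2}$, since in them $\omega$ may be replaced by $Du_j/\max\{v,1\}$. On $\{v>M\}$ we have $\omega:D(u_j-w)\ge v/\Lambda$. Integration by parts gives
\[
\frac M\Lambda\int\phi^2\le\int\phi^2\omega:D(u_j-w)\le C\rho M\int|\phi|\big(|D\phi|+|\phi||D\omega|\big).
\]
Testing \eqref{EL} with $\phi^2(u_j-w)$, which is allowed because $\lambda$ is locally bounded, gives
\[
\frac1\Lambda\int\phi^2\lambda v\le2\rho M\int|\phi|\lambda|\omega D\phi|\le2\rho\int|\phi|\lambda v|\omega D\phi| .
\]
The Cauchy--Schwarz inequality now yields \eqref{P1} and \eqref{P2}.

For \eqref{P3} let $S=\phi^2(I-P+\tau I)$. At most one eigenvalue of $P$ exceeds $\frac12$, so $\det S\ge2^{1-n}\tau\phi^{2n}$. By Lemma \ref{serre},
\[
\tau^{\frac1n}\|\phi^2\|_{\frac n{n-1}}\le C\int|\phi|\big(|(I-P)D\phi|+|\phi||D\omega|+\tau|D\phi|\big).
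\]
Since $\int\phi^2\le|\{\phi\ne0\}|^{1/n}\|\phi^2\|_{n/(n-1)}$, we conclude by Cauchy--Schwarz again.
\end{proof}

The second estimate of the following lemma is what takes the place of (F3).

\begin{lemma}
Let $\eta$ be a cut-off function supported in $B$, and let $\mu=\int_{B\cap\{v>M\}}\lambda v$. Then
\begin{align}
\int_{\{2M<v\le4M\}}\eta^2h_j^2V^{2q-p}&\le C\|h_j\|_{L^r(B)}^2M^{2(q-p)}(\Lambda\rho)^{2\alpha}\int_{\{M<v<5M\}}\E,\label{L1}\\
\int_{\{v>(1+1/\Lambda)M\}}\eta^2\lambda v&\le C\Lambda^4\Big[M^{q-p}\rho^2+\Big(\frac\mu{M^p}\Big)^{\frac2n}\Big]\int_{\{v>M\}}\E.\label{L2}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi$ be a cut-off function on $\R$ that equals $1$ on $[2,4]$, vanishes outside $(1,5)$ and has $|\psi'|\le1$. For $\phi=\eta\psi(v/M)$ we have
\[
M^p\int\big(|D\phi|^2+\phi^2|D\omega|^2\big)\le C\int_{\{M<v<5M\}}\E .
\]
The H\"older and Gagliardo--Nirenberg inequalities give
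\[
\int h_j^2\phi^2\le C\|h_j\|^2_{L^r(B)}\|\phi\|_2^{2\alpha}\|D\phi\|_2^{2-2\alpha}.
\]
Together with \eqref{P1}, this proves \eqref{L1}.

To prove \eqref{L2}, set $J=\int_{\{v>M\}}\E$, $a=\inf_Bg_j(\cdot,M)$ and $b=\sup_Bg_j(\cdot,M)$. By \eqref{gj} and Morrey's inequality,
\[
a\ge c_1M^{p-1},\qquad b\le a+CM^{q-1}.
\]
In $B$ we have $\lambda\le b$ on $\{v\le M\}$ and $\lambda\ge a$ on $\{v>M\}$.

\emph{The set where $\lambda\ge2b$.} The function $\phi=\eta\min\{1,(\lambda/b-1)_+\}$ vanishes on $\{v\le M\}$, and $|\omega D\phi|\le|D\eta|+C\eta|D\omega|$ by \eqref{two}. Hence \eqref{P2} gives
\[
\int_{\{\lambda\ge2b\}}\eta^2\lambda v\le C\Lambda^2\rho^2J .
\]

\emph{The set where $\lambda<2b$.} Now let $\phi=\eta\sqrt v\,\min\{1,\Lambda(v/M-1)_+\}$. Then
\begin{equation}\label{low}
\int_{\{v>(1+1/\Lambda)M,\ \lambda<2b\}}\eta^2\lambda v\le\big(2a+CM^{q-1}\big)\int\phi^2 .
\end{equation}
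On $\{v>M\}$, using \eqref{two} for the second bound,
\[
|D\phi|\le\sqrt v\,|D\eta|+3\Lambda\eta\frac{|Dv|}{\sqrt v},\qquad|(I-P)D\phi|\le\sqrt v\,\big(|D\eta|+3\Lambda\eta|D\omega|\big).
\]
Consequently
\[
M^{p-1}\int\big(|D\phi|^2+\phi^2|D\omega|^2\big)+a\int\big(|(I-P)D\phi|^2+\phi^2|D\omega|^2\big)\le C\Lambda^2J .
\]
By \eqref{P1}, $M^{q-1}\int\phi^2\le C\Lambda^4M^{q-p}\rho^2J$. Next apply \eqref{P3} with $\tau^2=c_1M^{p-1}/a\le1$. Since $|\{\phi\ne0\}|\le\mu/(aM)$ and $a\tau\ge c_1M^{p-1}$, we have $|\{\phi\neq0\}|/\tau\le C\mu M^{-p}$. Therefore
\[
a\int\phi^2\le C\Lambda^2(\mu M^{-p})^{2/n}J .
\]
Inserting these two bounds in \eqref{low} completes the proof.
\end{proof}

For $0<\delta\le\frac12$ let
\[
\varpi(\delta)=\sup_{y\in B_2}\|h\|_{L^r(B_\delta(y))}.
\]
Then $\varpi(\delta)\to0$ as $\delta\to0$, and $\|h_j\|_{L^r(B_\delta(y))}\le\varpi(\delta)$ for $y\in B_{1/2}$. Given an integer $\Gamma\ge1$, we let $C$ depend also on $\Gamma$. We write $C_*$ for any quantity $C(K/\delta)^k$ with $k=k(n,p,q,r,\Gamma)$.

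\begin{lemma}\label{high}
For every integer $\Gamma\ge1$ there is $c_\Gamma>0$ such that, if $K^\kappa\varpi(\delta)\le c_\Gamma$, then
\[
\int_{B_{\delta/2}(y)}V^\Gamma\lambda v\le C_*\qquad\text{for all }y\in B_{1/2}\text{ and all }j.
\]
\end{lemma}

\begin{proof}
Let $B=B_\delta(y)$, $M\ge M_0:=C_0K$ and $\rho=(M_0/M)^\kappa$. Let $w$ be the mollification of $u_j$ at scale $\rho$. By \eqref{hol},
\[
|Dw|+\rho^{-1}|u_j-w|\le CK\rho^{\beta-1}=CM/C_0\qquad\text{in }B_1 .
\]
So \eqref{W} holds with $\Lambda=2$ once $C_0$ is fixed large enough. Since $q-p\le\alpha\kappa$,
\begin{equation}\label{scale}
M^{q-p}\rho^\alpha\le CK^\kappa,\qquad M^{q-p}\rho^2+(KM^{-p})^{2/n}\le CK^{2\kappa}M^{-2/n}.
\end{equation}
Let $0\le\gamma\le\Gamma$, let $\eta$ be a cut-off function supported in $B$, and put $J=\int V^\gamma\E<\infty$. Multiply \eqref{L1} by $M^\gamma$ and sum over $M=2^iM_0$, $i\ge0$. Adding the contribution of $\{v\le2M_0\}$, we get
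\[
\int\eta^2h_j^2V^{2q-p+\gamma}\le C_*+CK^{2\kappa}\varpi(\delta)^2J .
\]
We insert this in Lemma \ref{cacc} with $\Phi(v)=V^\gamma$. If $c_\Gamma$ is small, the last term is absorbed, and
\[
J\le C_*+C\int|D\eta|^2V^\gamma\lambda v .
\]
Now multiply \eqref{L2} by $M^{\gamma+1/n}$ and sum over the same values of $M$. By \eqref{K} and \eqref{scale},
\[
\int\eta^2V^{\gamma+\frac1n}\lambda v\le C_*+C_*\sum_MM^{-\frac1n}J\le C_*\Big(1+\int|D\eta|^2V^\gamma\lambda v\Big).
\]
Starting from \eqref{K} and $\gamma=0$, we apply this inequality $n\Gamma$ times, on concentric balls whose radii decrease in equal steps from $\delta$ to $\delta/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{smain}

\noindent{\bf Step 1. The uniform a priori estimate.}
Let $\epsilon=\frac12(\frac1n-\frac1r)$ and $\Gamma=\lceil2q/\epsilon\rceil$. Fix $\delta$ as in Lemma \ref{high} and $y\in B_{1/2}$. In this step all balls are centered at $y$. By Lemma \ref{high} and Morrey's inequality,
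\begin{equation}\label{mor}
\|V\|_{L^\Gamma(B_{\delta/2})}+[u_j]_{C^{0,1-n\epsilon}(B_{\delta/2})}\le C_* .
\end{equation}
For $M\ge1$ to be chosen, put
\[
k_i=(2-2^{-i})M,\qquad t_i=\frac\delta4(1+2^{-i}),\qquad\mu_i=\int_{B_{t_i}\cap\{v>k_i\}}\lambda v .
\]
Fix $i$ with $\mu_i>0$, and let $\Lambda=2^{i+4}$, $k'=k_i+4M/\Lambda$ and $t'=t_i-\delta/\Lambda$. Then
\[
k_i+\frac1\Lambda\le\Big(1-\frac1\Lambda\Big)k',\qquad\Big(1+\frac1\Lambda\Big)k'\le k_{i+1},\qquad t'-t_{i+1}=\frac\delta\Lambda .
\]
Let $\rho_0=(C_1\Lambda\mu_i)^{1/n}$, and suppose that
\begin{equation}\label{prov}
\mu_i\le1,\qquad\rho_0\le\delta/\Lambda .
\end{equation}
If $C_1$ is large enough, the mollification $w$ of $u_j$ at scale $\rho_0$ satisfies, in $B_{t'}$,
\[
|Dw|\le k_i+C\rho_0^{-n}\mu_i\le k_i+\frac1\Lambda,\qquad|u_j-w|\le C_*\rho_0^{1-n\epsilon}.
\]
Thus \eqref{W} holds in $B_{t'}$ at the level $k'$, with $\rho^2\le C_*\Lambda\mu_i^{2/n-2\epsilon}$.

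Let $\eta$ be a cut-off function supported in $B_{t'}$, equal to $1$ on $B_{t_{i+1}}$, with $|D\eta|\le2\Lambda/\delta$. In Lemma \ref{cacc} take $\Phi=0$ on $[0,k_i]$, $\Phi=1$ on $[k',\infty)$, and $\Phi$ affine in between, so that $v\Phi'(v)\le\Lambda$. Since $|B_{t_i}\cap\{v>k_i\}|\le C\mu_i$, H\"older's inequality and \eqref{mor} give
\[
\int_{\{v>k'\}}\E\le C\frac{\Lambda^2}{\delta^2}\mu_i+C\Lambda\int_{B_{t_i}\cap\{v>k_i\}}h_j^2V^{2q-p}\le C_*\Lambda^2\mu_i^{1-\frac2r-\epsilon}.
\]
We apply \eqref{L2} at the level $k'$. As $\frac2n-\frac2r=4\epsilon$, we find
\[
\mu_{i+1}\le A\,2^{7i}\mu_i^{1+\epsilon},\qquad A=C_*M^{q-p}.
\]
Because $7/\epsilon\ge n+1$, after enlarging $C_*$ the condition $A2^{7i}\mu_i^\epsilon\le1$ implies \eqref{prov}. By Lemma \ref{high}, $\mu_0\le C_*M^{-\Gamma}$, so $A\mu_0^\epsilon\le C_*M^{-q}$. Hence Lemma \ref{iter} applies for a suitable $M=C_*$, and gives $v\le2M$ a.e.\ in $B_{\delta/4}$. Since $y$ was arbitrary,
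\begin{equation}\label{apriori}
\|Du_j\|_{L^\infty(B_{1/2}(0))}\le C_* .
\end{equation}

\medskip
\noindent{\bf Step 2. The passage to the limit.}
By \eqref{K}, \eqref{apriori} and Lemma \ref{cacc} with $\Phi=1$, the sequence $(u_j)$ is also bounded in $W^{2,2}(B_{1/4})$. By Lemma \ref{conv} both bounds pass to $u$. This proves the first assertion.

If \eqref{gap} is strict, it still holds with some $r_1\in(n,r)$ in place of $r$. We run the proof with $r_1$. By H\"older's inequality the corresponding $\varpi(\delta)$ is at most $C\delta^{n/r_1-n/r}\|h\|_{L^r(B_5)}$. We can therefore take $\delta$ to be a constant times a negative power of $K$. Under \eqref{poly} we have $K=C(1+K_0)^Q$, so $\|Du\|_{L^\infty(B_{1/2})}\le C(1+K_0)^\chi$. Scaling and covering give \eqref{est}. \qed

\section{Proof of Theorem \ref{bdd}}\label{sbdd}

By Theorem \ref{main} it suffices to prove that $u$ is bounded in $B_1$. In this section constants may depend also on $L,Q,s$. We assume, as we may, that $Q\ge q$, and we write
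\[
d=n-1,\quad\alpha'=1-\frac dr,\quad m=nQ+1,\quad A(k)=\{|u|>k\},\quad H=1+f(x,|Du|).
\]
We use only \eqref{poly}, the last two inequalities in \eqref{g}, and the fact that $f(x,\cdot)$ is convex and vanishes exactly at $0$.

\begin{lemma}\label{c0}
For every cut-off function $\zeta$ supported in $B_3$, every $k>0$ and every $\gamma\ge0$,
\begin{multline*}
\int_{A(k)}\zeta^m\Big(1-\frac k{|u|}\Big)|u|^\gamma f(x,|Du|)\\
\le(\gamma+1)\int_{A(k)\cap\{\zeta>0\}}\zeta^m|u|^\gamma f\Big(x,\frac{m|u||D\zeta|}\zeta\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $w=(1-\zeta^m)u+\zeta^mT_ku$ and $\tau=\zeta^m(1-k/|u|)$. On $A(k)$ we have $|D(T_ku)|\le k|Du|/|u|$. Hence, on $A(k)\cap\{\zeta>0\}$,
\[
|Dw|\le(1-\tau)|Du|+\tau\,m|u||D\zeta|/\zeta,
\]
while $Dw=Du$ a.e.\ elsewhere. Minimality and convexity give the claim for $\gamma=0$. For $\gamma>0$, multiply this inequality by $k^\gamma$, and add the same inequality at the level $l$, integrated over $l>k$ against $\gamma l^{\gamma-1}dl$. The resulting weight is $|u|^\gamma$ on the right. On the left it is $|u|^{-1}\int_k^{|u|}l^\gamma dl\ge\frac{|u|^\gamma}{\gamma+1}(1-\frac k{|u|})$.
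\end{proof}

For a set $I\subset(1,2)$ of positive measure define
\[
\zeta_I(x)=\frac{|I\cap(|x|,2)|}{|I|},\qquad\text{so that}\qquad|D\zeta_I(x)|=\frac{\mathbf 1_I(|x|)}{|I|}\quad\text{a.e.}
\]
If $p>d$, the Sobolev embedding on spheres provides such a set $I$ and a level $k$ with $|u|\le k$ on $\partial B_t$ for all $t\in I$. With $\zeta=\zeta_I$ the right-hand side in Lemma \ref{c0} vanishes. So $(|u|-k)_+$ is constant in $B_1$, and we are done. If $p=d$, we decrease $p$ slightly; \eqref{gap2} remains true.

From now on $1<p<d$. We replace $s$ by $\max\{s,\frac{dp}{d-p}\}$ and set
\[
\gamma_0=\frac{s(d-p)}d-p\in[0,s).
\]
Then either $\gamma_0=0$ or $u\in L^s_\loc$, and \eqref{gap2} becomes
\begin{equation}\label{gap3}
q+\gamma_0\le s\Big(1+\frac{\alpha'}d\Big).
\end{equation}

\begin{lemma}\label{sph}
There is $\epsilon_0=\epsilon_0(n)\in(0,1)$ with the following property. Let $\Lambda,k\ge1$, $k_i=(1+1/\Lambda)^ik$, $1+1/\Lambda\le t\le2$ and $0\le\gamma\le\gamma_0$. Assume that
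\[
\int_{\partial B_\tau\cap A(k)}|u|^s\le Y\le\epsilon_0
\]
for all $\tau\in(t-1/\Lambda,t)$ outside a set of measure at most $1/(4\Lambda)$. Then
\[
\int_{B_{t-1/\Lambda}\cap A(k_2)}|u|^\gamma f(x,|Du|)\le C\Lambda^C\Big[Y^{\frac1d}\int_{B_t\cap A(k)}|u|^{\gamma-\frac sd}H+Y^{1+\frac{\alpha'}d}\Big].
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, Chebyshev's inequality and Morrey's inequality on spheres, there is $I\subset(t-1/\Lambda,t)$ with $|I|\ge1/(2\Lambda)$ such that each sphere $\Sigma=\partial B_\tau$, $\tau\in I$, has the following properties. The assumed bound holds on $\Sigma$; the restriction of $u$ lies in $W^{1,p}(\Sigma)$, with tangential gradient bounded by $|Du|$; and
\begin{equation}\label{osc}
|f(x,T)-f(y,T)|\le C\Lambda|x-y|^{\alpha'}T^q\qquad\text{for }x,y\in\Sigma,\ T\ge1.
\end{equation}
We apply Lemma \ref{c0} at the level $k_1$ with $\zeta=\zeta_I$, and estimate its right-hand side on one such sphere. There $\zeta$ is a constant, which we may assume positive. We denote surface measure by $|\cdot|$.

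For $U=2^ik$, $i\ge0$, let
\[
S_U=\Sigma\cap\big\{(1+\tfrac1\Lambda)U<|u|\le2(1+\tfrac1\Lambda)U\big\},\qquad G_U=\Sigma\cap\{U<|u|<2U\},
\]
and put $\rho=\rho_U=|\Sigma\cap A(U)|^{1/d}$ and $T=8m\Lambda U/\zeta$. The sets $S_U$ partition $\Sigma\cap A(k_1)$, and $m|u||D\zeta|/\zeta\le T$ on $S_U$. Also $U^s\rho^d\le Y$ and $\sum_UU^s\rho_U^d\le2Y$. We claim that
\begin{equation}\label{claim}
\zeta^m\int_{S_U}f(x,T)\le C\Lambda^C\Big[\rho\int_{G_U}H+U^q\rho^{d+\alpha'}\Big].
\end{equation}

We may assume $\rho>0$. The function $\phi=\min\{1,\Lambda(|u|/U-1)_+\}$ equals $1$ on $S_U$. If $\epsilon_0$ is small, its mean over every cap of radius $C(n)\rho$ is at most $\frac12$. At a Lebesgue point $x\in S_U$, sum the Poincar\'e inequalities on the caps of center $x$ and radii $2^{-l}C(n)\rho$, $l\ge0$. We find that on one of these caps the mean of $|D\phi|$ is at least $c/\rho$. By Vitali's lemma there are disjoint caps $\Delta_l$, of radii at most $C\rho$, such that the caps $5\Delta_l$ cover almost all of $S_U$ and
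\[
\int_{\Delta_l\cap G_U}|Du|\ge2T_*|\Delta_l|,\qquad T_*=\frac{cU}{\Lambda\rho}.
\]

Suppose first that $T\le T_*$, and let $a_l=\inf_{\Delta_l}f(\cdot,T)$. By convexity, $f(x,|Du|)\ge a_l(|Du|/T-1)$ on $\Delta_l$. Hence $\int_{\Delta_l\cap G_U}H\ge a_l|\Delta_l|T_*/T$. Using \eqref{osc} and $|S_U|\le\rho^d$, we get
\[
\int_{S_U}f(x,T)\le\sum_la_l|5\Delta_l|+C\Lambda T^q\rho^{d+\alpha'}\le C\frac T{T_*}\int_{G_U}H+C\Lambda T^q\rho^{d+\alpha'}.
\]
This gives \eqref{claim}, because $m\ge q$. If instead $T>T_*$, then $\zeta\le C\Lambda^2\rho$. Since $m-Q=dQ+1$ and $U\rho^d\le1$, \eqref{poly} gives
\[
\zeta^mf(x,T)\le C\Lambda^CU^Q\rho^{dQ+1}\le C\Lambda^C\rho,
\]
and \eqref{claim} follows again.

Multiply \eqref{claim} by $U^\gamma$. We have $\rho\le Y^{1/d}U^{-s/d}$, and by \eqref{gap3} also $U^{q+\gamma}\rho^{d+\alpha'}\le(U^s\rho^d)^{1+\alpha'/d}$. Now sum over $U$ and integrate over $\tau\in I$. Since $1-k_1/|u|\ge1/(2\Lambda)$ on $A(k_2)$, the lemma follows.
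\end{proof}

\noindent{\bf Step 1. A weighted energy bound.}
We show that $\br u^{\gamma_0}H\in L^1_\loc(\Omega)$. This is clear if $\gamma_0=0$. Otherwise $u\in L^s_\loc$, so the hypothesis of Lemma \ref{sph} holds with $\Lambda=1$, $t=2$, $Y=\epsilon_0$ and $k$ large. After scaling, this applies around any point of $\Omega$. Thus, for $0\le\gamma\le\gamma_0$, local integrability of $\br u^{\gamma-s/d}H$ implies that of $\br u^\gamma H$. Finitely many applications prove the assertion.

\medskip
\noindent{\bf Step 2. The iteration.}
With $\Lambda,k,t$ as in Lemma \ref{sph}, let
\[
Z=Z(k,t)=\int_{B_t\cap A(k)}|u|^{\gamma_0}H,\qquad z=\big(|u|^{1+\gamma_0/p}-k^{1+\gamma_0/p}\big)_+ .
\]
On $A(k)$ we have $1+|Dz|^p\le C|u|^{\gamma_0}H$, and on $A(k_1)$ we have $|u|^{1+\gamma_0/p}\le2\Lambda z$. Outside a set of radii of measure at most $1/(4\Lambda)$, we have $\int_{\partial B_\tau\cap A(k)}|u|^{\gamma_0}H\le4\Lambda Z$. If $\Lambda Z$ is small, $z$ vanishes on at least half of each such sphere, and on at least half of $B_t$. Since $(1+\frac{\gamma_0}p)\frac{dp}{d-p}=s$, the Sobolev--Poincar\'e inequalities on $\partial B_\tau$ and on $B_t$ give
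\[
\int_{\partial B_\tau\cap A(k_1)}|u|^s\le C\Lambda^CZ^{\frac d{d-p}},\qquad\int_{B_t\cap A(k_1)}|u|^{\gamma_0}\le C\Lambda^pZ^{1+\frac pn}.
\]
We apply Lemma \ref{sph} with $k_1$ in place of $k$. For a suitable $C_1>1$ we obtain
\[
Z(k_3,t-1/\Lambda)\le C_1\Lambda^{C_1}Z^{1+\frac1n}\qquad\text{whenever}\qquad C_1\Lambda^{C_1}Z^{\frac1n}\le1.
\]
Take $\Lambda_i=2^{i+1}$, $t_i=1+2^{-i}$ and levels $l_{i+1}=(1+1/\Lambda_i)^3l_i$, which stay below $e^3l_0$. By Step 1, $Z(l_0,2)\to0$ as $l_0\to\infty$. For large $l_0$, Lemma \ref{iter} gives $Z(l_i,t_i)\to0$. Hence $|u|\le e^3l_0$ a.e.\ in $B_1$. \qed

\section{Proof of Theorems \ref{gauss} and \ref{sharp}}\label{sex}

Appending zero components to a minimizer gives a minimizer, because $f(x,\cdot)$ is increasing. So each example extends to all larger $N$.

\begin{proof}[Proof of Theorem \ref{gauss}]
Write $x=(x',x'')\in\R^2\times\R^{n-2}$ and $x'=\rho e^{i\vartheta}$, and identify the target $\R^2$ with $\mathbb C$. Let $\Omega=\{\rho<1,\ |x''|<1\}$. For an integer $k\ge2$ the map $z_k=\rho e^{ik\vartheta}$ satisfies
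\begin{equation}\label{zk}
|Dz_k|^2=1+k^2,\qquad\dv\big(\rho^{k^2-1}Dz_k\big)=0 .
\end{equation}
Maps of this kind occur in the study of optimal Lipschitz extensions \cite{SS}. By \eqref{zk}, the gradient of $z_k$ cannot be reduced in one place without being increased in another. We make such an increase very expensive.

Choose increasing integers $k_j\ge20\cdot2^j$, $j\ge1$, growing so fast that $M_j=k_j^{2/\theta}$ satisfies $\sum_{l<j}e^{3k_l^2}\le M_j^{p-1}$. The function $\psi(t)=t_+-\arctan t_+$ is convex and of class $C^2$, with $\psi(t)\le t_+$ and $\psi(t)\sim t^3/3$ as $t\downarrow0$. Define
\[
f(t)=\br t^p+\sum_je^{3k_j^2}\psi(t-M_j).
\]
The sum is locally finite, so $F(\xi)=f(|\xi|)$ is of class $C^2$ and satisfies (F2). If $M_j<t$, then $j\le k_j\le t^{\theta/2}$. Therefore
\[
f(t)\le\br t^p+t^{1+\theta/2}e^{3t^\theta}\le L\exp(Lt^\theta).
\]
Moreover $f(M_j)\le CM_j^p$, by the choice of $k_j$.

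Let $y_j=(2^{-j},0,\dots,0)\in\R^{n-2}$ and
\[
\eta_j(x'')=\cos\min\Big\{\frac\pi2,\big(k_j|x''-y_j|-1\big)_+\Big\},\qquad w_j=\frac{M_j}{\sqrt{1+k_j^2}}\,z_{k_j}(x')\,\eta_j(x'').
\]
The maps $w_j$ are supported in the disjoint sets $\{|x''-y_j|\le3/k_j\}$, and $|w_j|\le1$ because $\theta\ge2$. From $|D\eta_j|^2\le k_j^2(1-\eta_j^2)$ we get $|Dw_j|\le M_j$. Hence $W=\sum_jw_j$ belongs to $W^{1,p}(\Omega)$, and
\[
\int_\Omega f(|DW|)\le|\Omega|+C\sum_jk_j^{\frac{2p}\theta-(n-2)}<\infty .
\]
Let $u$ be the minimizer in $W+W_0^{1,p}(\Omega;\R^2)$. By the maximum principle, $|u|\le1$. Its energy is finite, so $\int_\Omega\psi(|Du|-M_j)\le Ce^{-3k_j^2}$. By Jensen's inequality, for large $j$,
\begin{equation}\label{excess}
\int_\Omega(|Du|-M_j)_+\le Ce^{-k_j^2}.
\end{equation}

Let $\Omega_j=\{\rho<1,\ |x''-y_j|<1/k_j\}$. On this set $\eta_j=1$ and $|Dw_j|=M_j$. For a.e.\ $x''$, the map $(u-W)(\cdot,x'')$ has zero trace on the unit circle. So \eqref{zk} gives $\int_{\Omega_j}\rho^{k_j^2-1}Dw_j:(Du-Dw_j)=0$, and therefore
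\[
\int_{\Omega_j}\rho^{k_j^2-1}(M_j-|Du|)\le0 .
\]
Together with \eqref{excess}, this yields
\[
\int_{\Omega_j}\rho^{k_j^2-1}(M_j-|Du|)_+\le Ce^{-k_j^2}.
\]
If $Du$ were bounded on $\{\rho\le\frac12,\ |x''|\le\frac34\}$, the left-hand side would be at least $c\,k_j^{-n}2^{-k_j^2}$ for large $j$. This is impossible, since $e>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} {\rm(i)}]
We use a homogeneous solution of a linear isotropic equation, in the spirit of \cite{PS}. Since $q-p>\alpha\kappa$, we can choose $\gamma\in(\beta,1)$ with
\[
b:=(1-\gamma)(q-p)>1-\frac nr .
\]
From $1-\gamma<1/\kappa$ we get $(1-\gamma)(p-1)<n-1$ and $(1-\gamma)p<n$. Set
\[
\mu=\gamma\big(n-1-(1-\gamma)(p-1)\big)\in(0,n-1),\qquad\tau=\frac{n-1-\mu}{3(n-1)-\mu}\in\Big(0,\frac13\Big).
\]
For $z\in[-1,1]$ let
\[
\phi(z)=z-\tau z^3,\qquad\psi(z)=(1-3\tau z^2)^{-1-\frac{n-1-\mu}{6\tau}} .
\]
Then $(\psi\phi')'=(n-1-\mu)z\psi$ and $(n-1)z\phi'-\mu\phi=(n-1-\mu)z(1-z^2)$. Hence
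\[
(1-z^2)(\psi\phi')'-(n-1)z\psi\phi'+\mu\psi\phi=0 .
\]
In polar coordinates this says that the functions
\[
u=|x|^\gamma\phi(x_n/|x|),\qquad m=|x|^{(\gamma-1)(p-2)}\psi(x_n/|x|)
\]
satisfy $\dv(mDu)=0$ away from the origin. We have $|mDu|\le C|x|^{(\gamma-1)(p-1)}$, which is $o(|x|^{1-n})$ and belongs to $L^{p'}(B_1)$. Therefore $\int mDu\cdot D\varphi=0$ for all $\varphi\in W^{1,p}_0(B_1)$.

Since $\phi'>0$, both $|Du|$ and $\br{Du}$ are comparable to $|x|^{\gamma-1}$ in $\Omega=B_1$. Thus, for a large constant $A$, the function
\[
a=\frac{Am-p\br{Du}^{p-2}}{q\br{Du}^{q-2}}
\]
satisfies $0\le a\le C|x|^b$ and $|Da|\le C|x|^{b-1}\in L^r(B_1)$. With this coefficient, $F(x,Du)\le C|x|^{(\gamma-1)p}$ is integrable and $F_\xi(x,Du)=AmDu$. By convexity $u$ is a local minimizer. It is bounded, and it is not Lipschitz near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} {\rm(ii)}]
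We use an energy comparison of Zhikov's type \cite{Z,ELM}. Let $d=n-1$. Since \eqref{gap2} fails, we have $p<d$, and we can choose
\[
0<\gamma<\min\Big\{\frac ds,\frac dp-1\Big\},\qquad b>1-\frac dr,\qquad\text{with}\quad\gamma(q-p)>p+b .
\]
Write $x=(x',x_n)$ and $\rho=|x'|$, and let $\Omega=\{\rho<1,\ |x_n|<1\}$. Take smooth cut-off functions $\psi\not\equiv0$, supported in $(2,3)$, and $\eta$, supported in $(1,4)$ and equal to $1$ on $[2,3]$. For $j\ge2$ put $\rho_j=4^{-j}$, $U_j=\rho_j^{-\gamma}$ and
\[
a=\sum_j\rho_j^b\psi(\rho/\rho_j),\qquad w_j=U_j\eta(\rho/\rho_j),\qquad W=\sum_jw_j .
\]
Then $a$ is bounded, $|Da|\le C\rho^{b-1}\in L^r(\Omega)$ and $|DW|\le C\rho^{-\gamma-1}\in L^p(\Omega)$. Also $DW=0$ where $a>0$, so $W$ has finite energy. Let $u$ be the minimizer in $W+W^{1,p}_0(\Omega)$. By truncation, $u\ge0$.

\emph{The minimizer is unbounded near $0$.} Comparing $u$ with $\max\{u,w_j\}$, we get
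\[
\int_{\{u<w_j\}}F(x,Du)\le\int_{\{w_j>0\}}F(x,Dw_j)\le C\rho_j^{d-p}U_j^p .
\]
Suppose that $u$ is bounded near $0$. For large $j$ and a.e.\ $x'$ with $2\rho_j<\rho<3\rho_j$, the function $u(x',\cdot)$ equals $U_j$ at $x_n=1$ and is at most $U_j/2$ at $x_n=0$. So the left-hand side is at least $c\rho_j^{d+b}U_j^q$. This gives $\rho_j^{p+b-\gamma(q-p)}\le C$, which is false for large $j$.

\emph{The minimizer belongs to $L^s$.} For a large constant $A$, define $z(\rho)>0$ and $\overline W$ by
\[
f_t(x,z(\rho))=A\rho^{-(\gamma+1)(p-1)},\qquad\overline W=\int_\rho^1z .
\]
We have $z\le C(A)\rho^{-\gamma-1}$, so $\overline W\in W^{1,p}\cap L^s(\Omega)$. Where $a=0$, in particular for $4\rho_j<\rho<8\rho_j$, we have $z\ge cA^{1/(p-1)}\rho^{-\gamma-1}$. Hence $\overline W\ge W$ if $A$ is large enough. The field
\[
\sigma=F_\xi(x,D\overline W)=-A\rho^{-(\gamma+1)(p-1)}\frac{(x',0)}\rho
\]
belongs to $L^{p'}(\Omega)$, so $\overline W$ has finite energy. Since $(\gamma+1)(p-1)<d-1$, we have $\dv\sigma\le0$ in the sense of distributions. Thus $\varphi=(u-\overline W)_+\in W_0^{1,p}(\Omega)$ satisfies $\int\sigma\cdot D\varphi\ge0$. Comparing $u$ with $u-\varphi$, we obtain
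\[
\int_{\{u>\overline W\}}\big[F(x,Du)-F(x,D\overline W)-\sigma\cdot(Du-D\overline W)\big]\le0 .
\]
By strict convexity $\varphi=0$. Hence $0\le u\le\overline W$, and $u\in L^s(\Omega)$.
\end{proof}

\end{document}
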